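\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\G}{{\mathcal G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Finite type invariants with torsion coefficients: the first three loop orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no finite type knot invariant of loop order at most three, with values in any abelian group, distinguishes a knot from its reverse. We then determine the group of knots modulo $C_n$-equivalence through three loops, for every $n$, after inverting $6$. It is free of explicit rank and is detected by the Kontsevich integral. The same description holds for the corresponding quotient of the group of components of the $n$th mapping space model for long knots. The proofs replace Jacobi diagrams by graphs carrying an integral cohomology class, on which the IHX relation acts as a Euclidean algorithm.
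\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Sinha's mapping space models $AM_n$ converge to the space of long knots in dimensions four and higher \cite{Si}. In dimension three their components give knot invariants of finite type. Let $G_n$ be the group of oriented knots modulo $C_n$-equivalence. Evaluation defines a homomorphism $G_n\to\pi_0AM_n$ \cite{BCKS}, which is surjective \cite{Ko} and is a rational isomorphism \cite{Ko,BH}. The central question in dimension three is whether these invariants separate knots. A basic test is whether they ever separate a knot from its reverse. If they do not, then they also fail to separate some prime unoriented knots \cite{Ku96}.

Over $\Q$ the test concerns Jacobi diagrams with an odd number of legs. Moskovich and Ohtsuki showed that these vanish through three loops \cite{MO}, and Kuperberg recently reached four loops \cite{Ku26}. Those theorems do not address invariants with torsion values. Torsion is precisely what the integral models might see beyond the Kontsevich integral. Boavida de Brito and Horel control the $p$-primary theory in degrees up to about $p$ \cite{BH}. Here we bound the loop order and leave the degree unrestricted.

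We define below a quotient $Q_n$ of $G_n$, through which every invariant of order less than $n$ and loop order at most three factors.

\begin{theorem}\label{T:rev}
For every $n$, every knot has the same class in $Q_n$ as its reverse. Thus no finite type invariant of loop order at most three, with values in any abelian group, detects the orientation of a knot.
\end{theorem}

\begin{theorem}\label{T:free}
The module $Q_n\otimes\Z[\frac16]$ is free of rank $\sum_{m<n}r_m$, where
$$
\sum_m r_m s^m=\frac{s^2}{1-s^2}
+s\left(\frac1{(1-s^2)(1-s^6)}-1\right)
+s^2\left(\frac1{(1-s^2)(1-s^4)(1-s^6)}-1\right).
$$
The part of the Kontsevich integral with at most three loops is injective on this module.
\end{theorem}

In particular, for $p\geq5$, every additive $\Z/p$-valued finite type invariant of loop order at most three is the reduction of an integer-valued one, whatever its order. In Section~\ref{S:model} we transfer both theorems to $\pi_0AM_n$.

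These results fall well short of the question which motivates them. We do not decide whether finite type invariants separate knots, or whether they detect orientation at some higher loop order. Our argument also does not reach four loops, where Kuperberg's rational theorem holds. What is new is the passage to arbitrary coefficients in all degrees.

The null filtration and the graphs with beads which describe it are due to Garoufalidis and Rozansky \cite{GR}. Proposition~\ref{P:gen} is an integral form of their spanning theorem. The filtration of $G_n$ by graph claspers is due to Habiro \cite{Ha} and Conant and Teichner \cite{CT}. The rational dimensions in Theorem~\ref{T:free} are known \cite{Da,MO}. The descent in Lemma~\ref{L:selling} is Selling's reduction of superbases; see \cite{CS}.

\subsection{Basic definitions, notation and conventions}

A \emph{pair} $(M,K)$ is an oriented knot in an oriented integral homology sphere, up to orientation-preserving diffeomorphism. Pairs form a commutative monoid under connected sum. Reversal $\tau(M,K)=(M,-K)$ is an automorphism of this monoid.

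Let $U$ be a round circle in $S^3$, and let $X$ be its exterior, a solid torus. We also write $U$ for the pair $(S^3,U)$. Let $\rho$ be the rotation through $\pi$ about a diameter of $U$. It reverses $U$.

We use Habiro's claspers \cite{Ha}. A graph clasper is an embedded surface divided into nodes, edges and leaves, and a $Y_k$-tree is a tree clasper with $k$ nodes. A clasper in $M-K$ is \emph{null} if each leaf has linking number zero with $K$.

\begin{definition}
Let $\sim_k$ be the equivalence relation on pairs generated by surgery on null $Y_k$-trees. Let $\N_k$ be the equivalence class of $U$. An invariant of knots in $S^3$ has \emph{loop order at most three} if it agrees on any two knots related by $\sim_6$.
\end{definition}

The relation $\sim_{k+1}$ implies $\sim_k$, and each $\sim_k$ is compatible with connected sum and with $\tau$. The number six appears because a connected trivalent graph with four loops has six vertices. For additive rational invariants this definition agrees with the usual one, as the proof of Theorem~\ref{T:free} shows.

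The set $G_n$ is an abelian group under connected sum, and every invariant of order less than $n$ factors through it \cite{Ha}.

\begin{definition}
Let $Q_n=G_n/L_n$, where $L_n$ is generated by the differences $K-K'$ of knots in $S^3$ with $K\sim_6K'$.
\end{definition}

Suppose that $v$ has order less than $n$ and loop order at most three. If $K\sim_6K'$, then $v(J\#K)=v(J\#K')$ for all $J$. So $v$ factors through $Q_n$, whether or not it is additive.

\section{Heuristic understanding of the reduction}

The layers of $G_n$ are generated by Jacobi diagrams. A diagram with $k$ legs may be viewed as a trivalent graph $\Gamma$ together with an element of ${\rm Sym}^kH^1(\Gamma;\Z)$. The IHX relation acts on these symmetric powers through integral matrices, and the resulting quotients can be hard to control at any given prime.

Geometrically, a leg records the change produced by passing an edge of $\Gamma$ once around the knot. So the symmetric powers are only the associated graded of the group ring $\Z[H^1(\Gamma;\Z)]$. The group ring has a basis of individual classes $\xi$, and reversal sends $\xi$ to $-\xi$. We can apply IHX to one class at a time and try to make it smaller. Through three loops this process ends at graphs with a symmetry negating $\xi$. It never requires division, which is why the coefficients play no role.

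\section{Claspers in null handlebodies}

We recall the facts we need from the calculus of claspers. See \cite{Ha,GGP} and \cite[Appendix~E]{Oh}. For the second part of (1) see also \cite{Me}, and for (6) see \cite{CST}.

\begin{proposition}\label{P:calc}
Let $T$ be a $Y_k$-tree, with $k\geq2$, in a compact oriented $3$-manifold $N$. Write $\approx$ for $Y_{k+1}$-equivalence relative to the boundary.
\begin{enumerate}
\item Suppose a leaf of $T$ bounds a disc whose interior misses $T$. If its framing is $0$, then surgery on $T$ is trivial. This also holds for $k=1$. If its framing is $\pm1$, then $N_T\approx N$.
\item If $T'$ is obtained by band summing an edge of $T$ with a framed knot in $N-T$, then $N_{T'}\approx N_T$.
\item If a leaf of $T$ is a band sum of two framed curves, then $N_T\approx N_{T_1\cup T_2}$. Here $T_1$ and $T_2$ are parallel copies of $T$ in which that leaf is replaced by the two curves.
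\item If $T'$ is a parallel copy of $T$ with a half twist in one edge, then $N_{T\cup T'}\approx N$.
\item A crossing change between leaves of two disjoint $Y_k$-trees does not change the $Y_{2k}$-equivalence class of the surgery.
\item Given an edge joining two nodes of $T$, there are trees $T_H$ and $T_X$ with leaves parallel to those of $T$, realizing the other two terms of the IHX relation with suitable half twists, such that $N_{T\cup T_H\cup T_X}\approx N$.
\item An edge may be cut by inserting two leaves which form a small $0$-framed Hopf link, without changing the surgery.
\item A $Y_k$-equivalence from $N$ to another manifold is realized by simultaneous surgery on disjoint $Y_k$-trees in $N$. The inverse of surgery on $T$ is realized by such surgeries in the reglued neighborhood of $T$.
\end{enumerate}
\end{proposition}

Call a handlebody $N\subset M-K$ \emph{null} if all of its closed curves have linking number zero with $K$. Clasper surgeries in $N$ produce a homology handlebody whose first homology is generated by its boundary. So they preserve this condition. Consequently a $Y_j$-equivalence inside a null handlebody gives a $\sim_j$-equivalence of pairs.

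We apply Proposition~\ref{P:calc} only inside null handlebodies. For (2), take a neighborhood of $T$, the band and the framed knot, which will always be a small unknot. For (3), take a neighborhood of $T$ and the splitting arc, where both resulting curves will be null. For (5), take a neighborhood of the two trees and one arc joining them. In each case the first homology is generated by null curves.

Likewise, a clasper in a surgered manifold can be isotoped off the reglued handlebodies, which are neighborhoods of graphs. With (8), this shows that every pair in $\N_k$ is obtained from $U$ by surgery on disjoint null $Y_k$-trees in $X$.

\begin{lemma}\label{L:add}
For $k\geq2$, the quotient $\G_k=\N_k/\!\sim_{k+1}$ is an abelian group. It is generated by the classes $[T]$ of surgeries on single null $Y_k$-trees in $X$, and a disjoint union of trees represents the sum of their classes.
\end{lemma}

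\begin{proof}
Write $U$ as a connected sum of several copies of itself. Each tree, taken alone, can be isotoped in $X$ into its own summand. Performing these isotopies on a disjoint union introduces crossing changes between different trees. By (2) and (5) these do not change the class in $\G_k$. Inverses exist by (4).
\end{proof}

\section{Graphs with a cohomology class}

\subsection{Generators and relations}

Let $\Gamma$ be a connected trivalent ribbon graph with $k$ vertices, and let $\xi\in H^1(\Gamma;\Z)$. Embed the oriented thickening of $\Gamma$ in $X$ so that each cycle $c$ has linking number $\xi(c)$ with $U$. This is a graph clasper without leaves. Cutting the edges outside a spanning tree turns it into a null $Y_k$-tree.

Since $X\simeq S^1$, any two such embeddings are homotopic. They therefore differ by isotopies, crossing changes between edges and full twists of edges. By (2) they define the same element
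$$[\Gamma,\xi]\in\G_k.$$

By (4), changing the ribbon structure or inserting half twists changes this element only by a sign. By (6) and Lemma~\ref{L:add}, each edge with distinct endpoints gives a relation
\begin{equation}\label{E:IHX}
[\Gamma_I,\xi]=\pm[\Gamma_H,\xi]\pm[\Gamma_X,\xi].
\end{equation}
Here we identify the three cohomology groups by contracting the middle edge. We will not need to know the signs. Finally, applying $\rho$ gives
\begin{equation}\label{E:tau}
\tau[\Gamma,\xi]=[\Gamma,-\xi].
\end{equation}

\begin{proposition}\label{P:gen}
For $k\geq2$, the group $\G_k$ is generated by the $[\Gamma,\xi]$ with $\Gamma$ bridgeless. In particular $\G_k=0$ when $k$ is odd.
\end{proposition}

\begin{proof}
Call two leaves of a tree $T$ a \emph{clean pair} if they form a $0$-framed Hopf link in a ball which meets the rest of $T$ only in their two edges. We induct on the number of leaves which are not in clean pairs. If there are none, then (7) gives $[T]=\pm[\Gamma,\xi]$ for some $\Gamma$ and $\xi$.

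Otherwise choose such a leaf $\ell$. It is null-homotopic in the solid torus $X$. So isotopies and crossing changes, avoiding the balls of the clean pairs, turn it into a small unknot. Splitting off units of framing by (3) and applying (1), we see that the resulting tree has class zero.

It remains to account for the crossing changes. A crossing of $\ell$ with an edge has no effect, by (2). A crossing with a leaf $\ell'$ is a band sum of $\ell$ with a small meridian $\mu$ of $\ell'$. By (3) and Lemma~\ref{L:add}, it changes $[T]$ by $\pm[T_\mu]$, where $T_\mu$ has the leaf $\mu$ in place of $\ell$.

If $\ell'=\ell$, then $\mu$ is a trivial leaf of $T_\mu$, so $[T_\mu]=0$. If $\ell'\neq\ell$, split $\ell'$ into a small meridian of $\mu$ and a curve missing the disc bounded by $\mu$. The second term vanishes by (1). The first has one more clean pair, and induction applies.

Finally suppose that $\Gamma$ has a bridge. Then it has a bridge with an endpoint on a cycle. Apply \eqref{E:IHX} at that bridge. In the other two terms the middle edge lies on a cycle, and no new bridge appears. So we may remove the bridges one at a time.
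\end{proof}

\subsection{Two loops}

The only bridgeless connected trivalent graph with two vertices is the theta graph $\Theta$.

\begin{lemma}\label{L:theta}
The group $\G_2$ is generated by classes of pairs which are diffeomorphic to their reverses.
\end{lemma}

\begin{proof}
Choose a projection $\theta\colon X\to\mathbb R/\Z$ inducing the linking number with $U$, such that $\theta\circ\rho=-\theta$. The axis of $\rho$ meets $X$ in two arcs, lying over $0$ and $\frac12$.

Take a point off the axis and join it to the axis by three arcs. By general position, this tripod meets its image under $\rho$ only at the three endpoints. Their union is an invariant theta graph. Let $\delta_i\in\mathbb R$ be the change in $\theta$ along the $i$th arc. The cycle formed by the $i$th and $j$th edges has linking number $2(\delta_i-\delta_j)$ with $U$. We can change each $\delta_i$ by any element of $\frac12\Z$, so every class $\xi$ occurs.

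Thicken the tripod so that each of its three bands ends along the axis, and add the image under $\rho$. This gives a $\rho$-invariant clasper representing $\pm[\Theta,\xi]$. Since $\rho$ reverses $U$, the surgered pair is diffeomorphic to its reverse.
\end{proof}

\subsection{Three loops}

There are two bridgeless connected trivalent graphs with four vertices. One is the tetrahedron $\Delta$. The other is the necklace, a square with two opposite sides doubled. Embed each in $S^2$ and give it the planar ribbon structure.

\begin{lemma}\label{L:refl}
Suppose that a reflection $r$ of $S^2$ preserves $\Gamma$ and that $r^*\xi=-\xi$. Then $\tau$ fixes $[\Gamma,\xi]$.
\end{lemma}

\begin{proof}
Let $f$ embed the thickening of $\Gamma$ in $X$ with class $\xi$. Then $f\circ r$ has class $-\xi$ and the same image. Surgery depends only on the image, so $[\Gamma,-\xi]=[\Gamma,\xi]$. Now use \eqref{E:tau}.
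\end{proof}

The necklace has a reflection whose mirror passes through the midpoints of the four doubled edges. It preserves each of the four faces and reverses their orientations, so it acts as $-1$ on $H^1$. Thus $\tau$ fixes every necklace class. The tetrahedron has no such symmetry, and for it we use descent.

\begin{lemma}\label{L:selling}
Reversal acts as the identity on $\G_4$.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_4$ be the oriented boundaries of the faces of $\Delta$. A class $\xi$ is determined by the integers $h_i=\xi(z_i)$, which sum to zero.

Label the vertices so that the faces are $abc$, $abd$, $acd$ and $bcd$, in this order. Apply \eqref{E:IHX} at the edge $ab$. The four adjacent edges can be paired in three ways. The pairing $\{ac,ad\},\{bc,bd\}$ gives $\Delta$, and $\{ac,bc\},\{ad,bd\}$ gives a necklace. The pairing $\{ac,bd\},\{bc,ad\}$ gives another tetrahedron, with oriented faces
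$$z_1,\quad -z_2,\quad z_3+z_2,\quad z_4+z_2.$$
So, up to sign and a necklace class, we may replace $h$ by
$$h'=(h_1,\,-h_2,\,h_3+h_2,\,h_4+h_2).$$
We have
$$\sum_i (h_i')^2-\sum_i h_i^2=2h_2(h_2+h_3+h_4)=-2h_1h_2.$$
The same move is available for any two faces. We can therefore decrease the nonnegative integer $\sum h_i^2$ whenever two of the $h_i$ are nonzero and have the same sign.

When the process stops, at most one $h_i$ is positive and at most one is negative. After relabeling, $h=(d,-d,0,0)$. The reflection interchanging the third and fourth faces negates this class. By Lemma~\ref{L:refl} and Proposition~\ref{P:gen}, the group $\G_4$ is generated by elements fixed by $\tau$.
\end{proof}

\subsection{Assembling the layers}

\begin{theorem}\label{T:null}
Every pair in $\N_2$ is $\sim_6$-equivalent to its reverse.
\end{theorem}

\begin{proof}
Let $H=\N_2/\!\sim_6$, and let $H_k$ be the image of $\N_k$. By Lemma~\ref{L:add}, each element of $H_k$ has a sum with some other element which lies in $H_{k+1}$. Since $H_6=0$, it follows that $H$ is an abelian group. Moreover $H_k/H_{k+1}=\G_k$ for $2\leq k\leq5$.

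By Proposition~\ref{P:gen}, we have $H_3=H_4$ and $H_5=0$. So $H_3=\G_4$, on which $\tau$ is the identity by Lemma~\ref{L:selling}. By Lemma~\ref{L:theta}, the group $H$ is generated by $H_3$ together with pairs diffeomorphic to their reverses. Hence $\tau$ is the identity on $H$.
\end{proof}

\section{The three-loop quotient}

\subsection{The filtration by Jacobi diagrams}

Let $F_m\subset G_n$ be the subgroup of $C_m$-trivial knots. Then $F_2=G_n$ and $F_n=0$. For $n\geq3$, the group $F_2/F_3$ is infinite cyclic and is generated by the trefoil.

A connected Jacobi diagram $D$ with $g$ loops and $k\geq1$ legs has degree $m=g+k-1$. Realize it as a graph clasper whose leaves are small meridians of $U$. Surgery produces a knot $K_D$ in $S^3$. We use the following standard facts \cite{Ha,CT,Oh}.

\begin{proposition}\label{P:layers}
The knot $K_D$ lies in $F_m$, and these knots generate $F_m/F_{m+1}$. Up to the sign coming from half twists, the class of $K_D$ depends only on $D$ and the order of its legs along $U$. These classes satisfy the AS, IHX and STU relations. Reversal acts by reversing the order of the legs and multiplying by $(-1)^k$. The first nontrivial term of the normalized Kontsevich integral of $K_D$, in degrees at most $m$, is $\pm D$.
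\end{proposition}

Let $B_{g,k}$ be the abelian group generated by connected diagrams with $g$ loops and $k$ unlabeled legs, modulo AS and IHX. Filter $F_m/F_{m+1}$ by the number of loops. By STU, interchanging adjacent legs changes a class by a diagram with one more loop. So the $g$-loop layer is a quotient of $B_{g,k}$, and $\tau$ acts on it by $(-1)^k$.

\begin{lemma}\label{L:B}
Suppose $g+k-1\geq3$. Then $B_{0,k}=0$, and $B_{1,k}$ is generated by the wheel. For $g\geq2$, the group $B_{g,k}$ is generated by trivalent graphs with legs attached to edges outside a spanning tree.
\end{lemma}

\begin{proof}
Suppose two legs meet at a vertex. Apply IHX at the third edge of that vertex. The other two terms differ only by interchanging the two legs, so they cancel and the diagram is zero. Every remaining diagram is a circle or a trivalent graph $\Gamma$ with legs attached along its edges.

A leg on an edge of $\Gamma$ defines a $1$-cochain, and IHX at a vertex says that coboundaries vanish. So the diagrams based on $\Gamma$ form a quotient of ${\rm Sym}^kH^1(\Gamma;\Z)$; compare \cite{MO,Ku26}. The edges outside a spanning tree generate $H^1(\Gamma;\Z)$.
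\end{proof}

\begin{lemma}\label{L:null}
If $D$ is one of the generators in Lemma~\ref{L:B} with $g\geq2$, then $K_D\in\N_{2g-2}$.
\end{lemma}

\begin{proof}
Consider the edges of $\Gamma$ outside the spanning tree. Use (7) to cut each such edge once if it carries no legs, and at both ends if it does. We obtain a $Y_{2g-2}$-tree $T$, whose leaves are small circles unlinked from $U$, and several other trees, each with at least one node.

Each of the other trees has a leaf bounding a disc which meets only $T$. By (1), surgery on all of them gives back the pair $U$, and it carries $T$ to a new $Y_{2g-2}$-tree $T'$. Surgery on trees with at least one node preserves linking numbers. So $T'$ is null, and $K_D$ is obtained from $U$ by surgery on $T'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rev}]
By Proposition~\ref{P:layers} and Lemma~\ref{L:B}, the group $G_n$ is generated by the trefoil, one knot for each wheel, and the knots $K_D$ of Lemma~\ref{L:null}.

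The trefoil is its own reverse. Draw a wheel in the flat disc bounded by $U$, symmetrically about the axis of $\rho$. Give each spoke a right-handed quarter twist before attaching its leaf. This clasper is $\rho$-invariant, so the resulting knot is also its own reverse.

The remaining generators lie in $\N_2$. By Theorem~\ref{T:null}, each differs from its reverse by an element of $L_n$. Thus $\tau$ fixes a generating set of $Q_n$.
\end{proof}

\subsection{Freeness}

\begin{proof}[Proof of Theorem~\ref{T:free}]
Let $R=\Z[\frac16]$ and $r=\sum_{m<n}r_m$. We show that $Q_n\otimes R$ is generated by $r$ elements and has rank at least $r$.

Give $Q_n\otimes R$ the filtration induced by degree and then by number of loops. Degree two contributes one generator, which we count as the wheel with two legs. In higher degrees the layers with $g=0$ vanish by Lemma~\ref{L:B}. Those with $g\geq4$ vanish by Lemma~\ref{L:null}. If $k$ is odd, then $\tau$ acts on the layer as $-1$, and also as $+1$ by Theorem~\ref{T:rev}. So these layers vanish as well.

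There remain the layers with $1\leq g\leq3$ and $k\geq2$ even. For $g=1$ there is one generator. For $g=2$ or $3$, bridges can be removed as in Proposition~\ref{P:gen}, and the necklace is a combination of tetrahedra by IHX. So $B_{g,k}\otimes R$ is a quotient of the coinvariants
$$S_{g,k}=\bigl({\rm Sym}^kH^1(\Gamma;R)\bigr)_{{\rm Aut}\,\Gamma},\qquad \Gamma=\Theta\ \text{or}\ \Delta.$$
No sign twist occurs, since each automorphism preserves or reverses all of the planar vertex orientations, and the number of vertices is even.

The two automorphism groups have orders $12$ and $24$, so $S_{g,k}$ is a free $R$-module. For even $k$, its rank is the dimension of the degree $k$ invariants of the symmetric group on $g+1$ letters in its reflection representation. The generating functions over even $k$ are
$$\frac1{(1-s^2)(1-s^6)}\qquad\text{and}\qquad\frac1{(1-s^2)(1-s^4)(1-s^6)}.$$
Discarding $k=0$ and recalling that $m=g+k-1$, we obtain the series in the theorem. Hence $r$ elements generate $Q_n\otimes R$.

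For the lower bound, we use that $S_{g,k}\otimes\Q\to B_{g,k}\otimes\Q$ is an isomorphism for these $g$ and $k$ \cite{Da,MO}, and that even wheels are nonzero. Let $Z$ be the Kontsevich integral of zero-framed knots, normalized to be multiplicative. Apply the inverse of the wheeling isomorphism \cite{BLT}, which converts connected sum to disjoint union, and take the logarithm. Retain the terms of degree less than $n$ with at most three loops. This defines a homomorphism
$$z\colon G_n\longrightarrow\bigoplus_{g\leq3,\ g+k-1<n}B_{g,k}\otimes\Q.$$
By the last statement of Proposition~\ref{P:layers}, the map $z\otimes\Q$ is onto. So the image of $z$ has rank at least $r$.

We check that $z$ vanishes on $L_n$. Garoufalidis and Rozansky \cite{GR} grade diagrams by Euler degree, which is $2g-2$ on a connected diagram with $g\geq1$ loops. They prove that the Euler degree $j$ part of the Kontsevich integral of pairs vanishes on alternating sums over more than $j$ disjoint null $Y_1$-trees.

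Cutting the internal edges of a null $Y_6$-tree gives six null $Y_1$-trees. By (1), surgery on any proper subfamily is trivial. So the change produced by a null $Y_6$-tree is such an alternating sum, and $\sim_6$ preserves all terms of Euler degree less than six. Wheeling and normalization only glue on further diagrams, and a connected graph has at least as many loops as any subgraph. Therefore $\sim_6$ preserves $z$.

Thus $Q_n\otimes R$ has rank at least $r$. An $R$-module of rank at least $r$ generated by $r$ elements is free of rank $r$. Since $z$ has rank $r$ on it, $z$ is injective.
\end{proof}

\section{The mapping space model}\label{S:model}

Let $ev_n\colon G_n\to\pi_0AM_n$ be the evaluation homomorphism for long knots in $I^3$.

\begin{corollary}
For every knot $K$, the difference $ev_n(K)-ev_n(-K)$ lies in $ev_n(L_n)$. Moreover, evaluation induces an isomorphism
$$Q_n\otimes\Z[\tfrac16]\ \cong\ \bigl(\pi_0AM_n/ev_n(L_n)\bigr)\otimes\Z[\tfrac16].$$
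The right side is therefore free of rank $\sum_{m<n}r_m$.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{T:rev}. The homomorphism $ev_n$ is surjective and is a rational isomorphism \cite{Ko,BH}. So the displayed map is surjective and its kernel is torsion. Its source is free by Theorem~\ref{T:free}, so the kernel is zero.
\end{proof}

We close with a remark on higher loop orders. Lemma~\ref{L:add} and Proposition~\ref{P:gen} hold for every $k\geq2$, so the whole difficulty lies in finding an analogue of Lemma~\ref{L:selling}. At four loops the necklace with three doubled edges has no automorphism acting as $-1$ on cohomology. It therefore cannot serve as an endpoint of the descent, and further relations are needed.

\end{document}
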